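\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[Well-posedness of viscoelastic boundary layers]{A sharp condition for the well-posedness of viscoelastic boundary layers in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Prandtl equations of an incompressible viscoelastic fluid in a half-space of dimension $d\ge2$. For $d=2$, Li, Wang, Xie and Zhang proved local well-posedness in Sobolev spaces when the deformation tensor is singular at every point and its first row has a positive projection onto a fixed direction. We remove both assumptions, in every dimension. There are two main results. (1) If the tangential block $f$ of the deformation tensor has full rank, the problem is locally well posed in weighted Sobolev spaces, with no structural condition on the velocity or on the determinant. (2) If $f$ has full rank on the wall and at infinity, but may degenerate in between, the problem is well posed near given data if and only if $|e\cdot\p_yu|>|e\cdot\p_yf|$ for every tangential direction $e$ annihilated by $f$. A finite loss of derivatives is allowed in both statements. The necessity comes from an instability with growth rate of order $|k|^{2/3}$ at frequency $k$, which also affects monotone velocity profiles.
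\end{abstract}

\maketitle

\section{Introduction}

We study the viscoelastic Prandtl equations in the half-space $\Omega=\{(x,y)\mid x\in\T^n,\ y\ge0\}$ of dimension $d=n+1\ge2$. Let $(u,v)\in\R^n\times\R$ be the velocity, and let $(f_j,g_j)\in\R^n\times\R$, $1\le j\le d$, be the columns of the deformation tensor. With
$$D=\p_t+u\cdot\nabla_x+v\p_y,\qquad Z_j=f_j\cdot\nabla_x+g_j\p_y,$$
the problem reads
\begin{equation}\label{sys}
\begin{cases}
Du-\p_y^2u-\sum_jZ_jf_j=-\nabla_xP,\qquad Df_j=Z_ju,\\
\div_xu+\p_yv=0,\qquad \div_xf_j+\p_yg_j=0,\\
(u,v,g_j)|_{y=0}=0,\qquad \lim\limits_{y\to\infty}(u,f_j)=(U,F_j)(t,x),\\
(u,f_j)|_{t=0}=(u_0,f_{j,0}).
\end{cases}
\end{equation}
The outer flow $(U,P,F_j)$ is smooth, is fixed throughout, and obeys Bernoulli's law
\begin{equation}\label{ber}
\p_tU+U\cdot\nabla U+\nabla P=\sum_jF_j\cdot\nabla F_j,\qquad \p_tF_j+U\cdot\nabla F_j=F_j\cdot\nabla U .
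\end{equation}
We call the $n\times d$ matrix $f=(f_1,\dots,f_d)$ the \emph{tangential block}. For $e\in\R^n$ we write $e\cdot f=(e\cdot f_j)_j\in\R^d$. When $d=2$, $f$ is the first row of the deformation tensor, and \eqref{sys} is the model derived in \cite{LWXZ}, where $g_1,g_2$ are called $f_3,f_4$.

For $f=0$ we recover the classical Prandtl equations. In two dimensions they are well posed in finite regularity for monotone data, by the work of Oleinik \cite{O}, Alexandre--Wang--Xu--Yang \cite{AWXY} and Masmoudi--Wong \cite{MW}. G\'erard-Varet and Dormy \cite{GD} showed that a non-degenerate critical point of the velocity makes the linearized equations ill posed. In three dimensions, Liu--Wang--Yang \cite{LWY} showed that monotonicity does not prevent this.

A tangential magnetic field can take the place of monotonicity. Liu--Xie--Yang \cite{LXY} proved this for the two-dimensional resistive MHD layer, and Liu--Wang--Xie--Yang \cite{LWXY} did so without resistivity. Both papers assume that the tangential field does not vanish. The instability of \cite{GD} returns when the field has a double zero at the critical point of the velocity; see \cite{LWXY}, and \cite{ZW} for three dimensions.

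For elastic fluids, Renardy and Wang \cite{RW} solved the boundary layer equations of a Maxwell fluid, which contain no viscous term. The viscous system \eqref{sys} was studied for $d=2$ by Li, Wang, Xie and Zhang \cite{LWXZ}. Their main theorem gives local well-posedness under two assumptions:
\begin{equation}\label{old}
f_{1,0}\,g_{2,0}-f_{2,0}\,g_{1,0}\equiv0,\qquad k_1f_{1,0}+k_2f_{2,0}\ge2\sigma_0>0\ \text{ for a fixed }(k_1,k_2).
\end{equation}
They also proved linear ill-posedness at a double zero of $f$ that is a non-degenerate critical point of $u$. The aim of this paper is to find the condition that should replace \eqref{old}.

We first fix the notation. Since $v$ and $g_j$ may grow linearly in $y$, we use the weighted norms
$$\|\phi\|_{H^m_*}=\sum_{|\alpha|+i\le m}\|(1+y)^i\p_x^\alpha\p_y^i\phi\|_{L^2(\Omega)} .$$
The space $C_*^m$ is defined in the same way with the supremum norm, including time derivatives if $\phi$ depends on $t$. Then $H_*^{m+d}\subset C_*^m$. The conormal norm on $[0,T]\times\Omega$ is
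$$|\phi|_m=\max_{|\alpha|\le m}\sup|V^\alpha\phi|,\qquad V=(\p_t,\nabla_x,y\p_y).$$
The data are \emph{admissible of order} $M\le\infty$ if $(u_0-U(0),f_0-F(0))\in H_*^M$ and the derivatives $\p_t^iu|_{t=0}$, computed from \eqref{sys}, vanish at $y=0$ for $0\le i\le M/4$. A solution is \emph{of class} $m$ if $\p_t^i(u-U,f-F)\in L^\infty(0,T;H_*^{m-i})$ for $0\le i\le m$. ``Smooth'' means of order, or of class, $\infty$.

\begin{theorem}\label{T1}
There are an integer $m_0\ge5$ and an increasing function $M(m)$, depending only on $d$, with the following property. Let $m\ge m_0$. Let $(u_0,f_0)$ be admissible of order $M(m)$, and assume that for some $\sigma_0>0$
\begin{equation}\label{full}
|e\cdot f_0(x,y)|\ge2\sigma_0|e|\qquad\text{for all }e\in\R^n,\ (x,y)\in\Omega .
\end{equation}
Then \eqref{sys} has a unique solution of class $m$ on an interval $[0,T]$. The time $T>0$ depends only on $\sigma_0$ and on a bound for $\|(u_0-U(0),f_0-F(0))\|_{H_*^{M(m_0)}}$. Any two such solutions satisfy
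\begin{equation}\label{lip}
|(u-u',f-f')|_m\le C\,\|(u_0-u_0',f_0-f_0')\|_{H_*^{M(m)}},
\end{equation}
with $C$ uniform on bounded sets of data.
\end{theorem}

\begin{remark}
For $d=2$, condition \eqref{full} says only that the first row stays away from zero. It follows from the second assumption in \eqref{old}. Under \eqref{old} the two columns are multiples $c_j\mathbf B$ of one divergence-free field, with $Dc_j=\mathbf B\cdot\nabla c_j=0$. Then \eqref{sys} is the MHD layer of \cite{LWXY} for the field $(c_1^2+c_2^2)^{1/2}\mathbf B$. No such reduction exists when the determinant is non-zero. For example, take $U=P=0$, $f_0=F=(\cos x,\sin x)$ and any $u_0\in C_c^\infty(\{y>0\})$. The initial determinant is $-y$ and the first row winds around the origin, so both parts of \eqref{old} fail, while Theorem \ref{T1} applies.
\end{remark}

\begin{remark}
For $d=3$ the theorem imposes no structure on the velocity, in contrast with \cite{LWY}. This is an effect of elasticity: a single magnetic field can never satisfy \eqref{full} when $n\ge2$.
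\end{remark}

We next let the rank of $f_0$ drop inside the layer. We keep the assumption
\begin{equation}\tag{H}
f_0(x,0)\ \text{ and }\ F(0,x)\ \text{ have rank $n$ for every }x\in\T^n,
\end{equation}
and we introduce the shear condition
\begin{equation}\tag{S}
|e\cdot\p_yu_0(x,y)|>|e\cdot\p_yf_0(x,y)|\qquad\text{whenever } e\neq0\ \text{ and }\ e\cdot f_0(x,y)=0 .
\end{equation}

\begin{theorem}\label{T2}
Let $(\bar u_0,\bar f_0)\in C_*^1$ satisfy {\rm(H)} and {\rm(S)}, with $\bar f_0\to F(0,\cdot)$ uniformly as $y\to\infty$. Then $(\bar u_0,\bar f_0)$ has a neighborhood $\mathcal U$ in $C^1_*$ such that Theorem \ref{T1} holds with \eqref{full} replaced by $(u_0,f_0)\in\mathcal U$. The quantities $m_0$, $M(m)$, $T$ and $C$ now depend on $\mathcal U$.
\end{theorem}

The opposite inequality produces an instability of the nonlinear problem.

\begin{theorem}\label{T3}
Let $(u,f)$ be a smooth solution on $[0,T]$. Suppose that at a point $(x_0,y_0)$ with $y_0>0$ there is a unit vector $e$ such that
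\begin{equation}\label{uns}
e\cdot f_0=0,\qquad 0<|e\cdot\p_yu_0|<|e\cdot\p_yf_0| .
\end{equation}
Let $M\in\mathbb N$, $C>0$ and $\vartheta\in(\frac12,1]$. Then there are functions $\tilde u_0\in C_c^\infty(\{y>0\})$, with arbitrarily small $H_*^M$ norm, such that no smooth solution on $[0,T]$ with data $(u_0+\tilde u_0,f_0)$ satisfies
\begin{equation}\label{hol}
|u'-u|_5\le C\|\tilde u_0\|_{H_*^M}^\vartheta .
\end{equation}
\end{theorem}

In the spirit of Guo and Nguyen \cite{GN}, we call \eqref{sys} \emph{well posed near} given smooth admissible data if the following holds for some $T$, $C$, $M$ and some $H_*^M$ ball centered at these data. All smooth admissible data in the ball have smooth solutions on $[0,T]$, and any two of them satisfy $|u-u'|_5\le C\|(u_0-u_0',f_0-f_0')\|_{H_*^M}$.

\begin{corollary}\label{C}
Let $(u_0,f_0)$ be smooth, admissible and satisfy {\rm(H)}. Then \eqref{sys} is well posed near $(u_0,f_0)$ if and only if {\rm(S)} holds.
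\end{corollary}

\begin{remark}
For $d=2$, the zero in \eqref{uns} is simple in $y$ and the velocity may be strictly monotone. So the instability is not that of \cite{GD,LWXY,LWXZ}. Its growth rate is of order $|k|^{2/3}$ rather than $|k|^{1/2}$. The corollary also shows that the nonlinear problem is ill posed near data for which $f_0$ and $\p_yu_0$ have a common interior zero, whether or not $\p_yf_0$ vanishes there. This bears on a question raised in \cite{LWXZ}, although we do not decide the linearized problem at such a borderline flow.
\end{remark}

\begin{remark}
We do not treat a loss of rank on the wall or at infinity. For $d=2$, assumption (H) asks that two closed plane curves avoid the origin, and it follows from \eqref{old}. We have also not optimized $m_0$ and $M(m)$. Our data are weighted and more regular than the $H^{3m}$ data of \cite{LWXZ}; the improvement lies in the structural assumptions and in the dimension.
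\end{remark}

Let us describe the proofs. With independent columns, the stream function used as a coordinate in \cite{LWXY,LWXZ} no longer removes all the terms that lose a derivative. We use Lagrangian coordinates instead, and obtain a closed equation for the tangential position of the particles. This idea is due to van Dommelen and Shen \cite{vDS} for the Prandtl equations, and to Renardy and Wang \cite{RW} for Maxwell fluids. The natural energy controls the derivatives along the fields $Z_j$ and $\p_y$, and under \eqref{full} these fields span all directions.

Where the rank drops, one direction $e$ is missing. Condition (S) says that the shear moves the normal frequency of every elastic wave the same way. A Fourier weight that decreases along this motion recovers the missing derivative. Such weights are modeled on Alinhac's ghost weight \cite{Al} and on the multipliers used for Couette flow \cite{BGM}. Here the weight has variable order. The resulting estimate gains one third of a derivative over all localization errors, so it can be combined with the energy estimate.

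Under \eqref{uns} some waves are trapped, and the high-frequency problem reduces to a quartic oscillator. An explicit solution, of the quasi-exactly solvable kind found in \cite{BB}, yields an unstable eigenvalue. We conclude by duality with asymptotic solutions, as in Lax \cite{Lax}.

Section \ref{S2} contains the proofs of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} and Corollary \ref{C} are proved in Section \ref{S3}.

\section{Well-Posedness}\label{S2}

We prove Theorems \ref{T1} and \ref{T2} together. For Theorem \ref{T1}, $\mathcal U$ denotes the set of data satisfying \eqref{full}, and Section \ref{S2.4} is not needed.

\subsection{Coordinate transformation}\label{S2.1}
The commutator $[D,Z_j]$ is a divergence-free vector field. Its tangential part $Df_j-Z_ju$ vanishes, and its normal part vanishes on the wall. Hence $[D,Z_j]=0$. Let $(X,Y)(t,a,b)$ be the flow of $(u,v)$ issued from $(a,b)\in\Omega$. In the variables $(t,a,b)$ we have
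$$D=\p_t,\qquad Z_j=f_{j,0}\cdot\nabla_a+g_{j,0}\p_b,\qquad u=DX,\qquad f_j=Z_jX .$$
Let $\{\phi_1,\dots,\phi_d\}$ denote the Jacobian determinant with respect to $(a,b)$. The flow preserves volume, so $\p_y$ becomes the divergence-free field
$$N\phi=\{X^1,\dots,X^n,\phi\}.$$
The momentum equation is therefore the closed problem
\begin{equation}\label{lag}
D^2X-\sum_jZ_j^2X-N^2DX+\nabla P(t,X)=0,\qquad X|_{b=0}=a,\qquad (X,DX)|_{t=0}=(a,u_0).
\end{equation}

From now on $V=(D,\nabla_a,b\p_b)$. We write $V'=(\nabla_a,b\p_b)$ for its spatial part and $\Delta'=\Delta_a+(b\p_b)^2$. The norms $|\cdot|_r$ and $C_*^r$ refer to the variables $(t,a,b)$. Since $g_{j,0}/b=-\int_0^1\div_a f_{j,0}(a,sb)\,ds$, each $Z_j$ is a combination of the fields $V'$ with coefficients in $C_*^r$.

Conversely, let $X$ equal $a$ on $\{b=0\}\cup\{t=0\}$, and assume $|\nabla_aX-I|\le\frac12$. Put $J=\det\nabla_aX$ and $W=(\nabla_aX)^{-1}\p_bX$. Then
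\begin{equation}\label{NZ}
N=J(\p_b-W\cdot\nabla_a),\qquad Z_j=(Z_jX)\cdot(\nabla_aX)^{-T}\nabla_a+g_{j,0}J^{-1}N .
\end{equation}
We may use $(x,b)=(X,b)$ as coordinates, and in them $N=J\p_b$. Define $Y=\int_0^bJ^{-1}\,db'$, the integral being taken at fixed $x$. Then $NY=1$, so $(X,Y)$ is a volume-preserving diffeomorphism of $\Omega$. The fields $(u,v)=D(X,Y)$ and $(f_j,g_j)=Z_j(X,Y)$ satisfy the transport equations, the divergence constraints and the wall conditions in \eqref{sys}. They satisfy the momentum equation if $X$ solves \eqref{lag}.

Finally, $Y/b$ is an average of $J^{-1}$. Hence bounds and Lipschitz estimates in the norms $|\cdot|_r$ and $C_*^r$ pass from one set of coordinates to the other, with a loss of finitely many derivatives.

\subsection{Regularized problem and normal derivatives}\label{S2.2}
Let $X_i$ be the value of $D^iX|_{t=0}$ computed from \eqref{lag}. For smooth admissible data, each $X_i$ with $i\ge1$ belongs to $C_*^\infty$ and vanishes on the wall. Borel's lemma gives $X^{app}$ with these Taylor coefficients, such that $X^{app}-a\in C_*^\infty$ and $X^{app}=a$ on the wall.

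We write the proof for smooth data. For data of finite order $M$, one takes for $X^{app}$ the Taylor polynomial of degree $[M/4]$. For a given $m$, every step below uses only finitely many derivatives and compatibility conditions, and $M(m)$ is chosen to cover them.

For $0\le\eps\le1$ we consider
\begin{equation}\label{reg}
D^2X-\sum_jZ_j^2X-(N^2+\eps\Delta')DX+\nabla P(t,X)=G_\eps:=-\eps\Delta'DX^{app},
\end{equation}
with the initial and boundary conditions of \eqref{lag}.

\begin{lemma}\label{Lnor}
Let $X$ solve \eqref{reg}, with $|\nabla_aX-I|\le\frac12$. For $i\ge1$ and $|\alpha|\le r$, the function $(1+b)^i\p_b^iV^\alpha(X-a)$ is bounded in terms of $|X-a|_{r+3i}$ and of the $C_*^{r+4i}$ norms of $f_0$ and $G_\eps$, uniformly in $\eps$.
\end{lemma}

\begin{proof}
Only the strip $b\le1$ needs an argument. Write $\phi\in\mathcal C^i_r$ if $\p_b^lV^\alpha\phi$ is bounded there for $l\le i$ and $|\alpha|\le r$. Put $\omega=NDX$. The equation reads $N\omega=H$, where
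$$H=D^2X-\sum_jZ_j^2X-\eps\Delta'DX+\nabla P(t,X)-G_\eps$$
contains only conormal derivatives of $X$. Thus $X-a\in\mathcal C^i_r$ implies $H\in\mathcal C^i_{r-3}$. Differentiating $W$ in time and using \eqref{NZ}, we find
\begin{equation}\label{W}
W=\int_0^tJ^{-1}(\nabla_aX)^{-1}\omega\,dt',\qquad \p_bX=(\nabla_aX)W,\qquad \p_b\omega=J^{-1}H+W\cdot\nabla_a\omega .
\end{equation}

Assume $X-a\in\mathcal C^0_r$. The conormal fields of the coordinates $(t,x,b)$ are combinations of the fields $V$ with coefficients in $\mathcal C^0_{r-1}$, and conversely. In these coordinates $\omega=\omega|_{b=1}-\int_b^1J^{-1}H\,db'$. Hence $\omega\in\mathcal C^0_{r-3}$, and \eqref{W} gives $X-a\in\mathcal C^1_{r-3}$.

Now assume $X-a\in\mathcal C^{i+1}_r$ and $\omega\in\mathcal C^i_r$. The last identity in \eqref{W} gives $\omega\in\mathcal C^{i+1}_{r-3}$, and the first two give $X-a\in\mathcal C^{i+2}_{r-3}$. The lemma follows by induction.
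\end{proof}

\begin{lemma}\label{Lloc}
For $\eps>0$, problem \eqref{reg} has a local solution with $X-a\in C_*^\infty$ and $D^iX|_{t=0}=X_i$. It can be continued as long as $|\nabla_aX-I|\le\frac14$ and $|X-a|_{12}$ stays bounded.
\end{lemma}

\begin{proof}
We work in the variables $(a,\log(1+b))$, in which the $C_*^r$ norms are the usual ones. The operator $N^2+\eps\Delta'$ is uniformly elliptic, because $N$ is transversal to the wall. With $X=a+\int_0^tu$, equation \eqref{reg} takes the form
$$Du-\sum\alpha_{il}(\cdot,\nabla X)\p_i\p_lu=\Phi(\cdot,X,\nabla X,\nabla^2X,\nabla u),\qquad u|_{b=0}=0,$$
with smooth $\alpha_{il}$ and $\Phi$.

We use Schauder's theorem \cite[Ch.~IV, Theorem 5.2]{LSU}. Consider a uniformly parabolic Dirichlet problem with coefficients and source in $C^{1/2,1/4}$, and with $C^{5/2}$ initial data compatible to first order. It has a unique solution in $C^{5/2,5/4}$, whose norm is bounded by those of the source and the data.

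On a time interval of length $\tau$, restrict the map $u\mapsto(X,\nabla X,\nabla^2X,\nabla u)$ to functions with the given initial value. It is Lipschitz from $C^{5/2,5/4}$ to $C^{1/2,1/4}$, with constant $O(\tau^{1/2})$. Freezing $\alpha_{il}$ at the initial time therefore gives a contraction. The length of the interval depends only on $\eps$ and on the $C^{5/2}$ norms of $X-a$ and $u$ at the starting time.

The function $X^{app}$ solves \eqref{reg} up to an error that is flat at $t=0$. So $X-X^{app}$, extended by zero to $t<0$, solves an equation of the same type with a smooth source. Let $z$ be a difference quotient of $D(X-X^{app})$ along one of the fields $V$. It vanishes on the wall and in the past. It solves a linear equation with the same principal part and a source bounded in $C^{1/2,1/4}$. The remaining terms have H\"older coefficients and involve $z$, $\nabla z$ and the time integrals of $z,\nabla z,\nabla^2z$. Schauder's estimate on successive short intervals bounds $z$ uniformly. By iteration, all conormal derivatives of $u$ lie in $C^{5/2,5/4}$. Lemma \ref{Lnor} then gives the normal derivatives, and also the continuation statement.
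\end{proof}

\subsection{The linear problem}\label{S2.3}
Let $X$ solve \eqref{reg} on $[0,T]$ with data in $\mathcal U$, and assume
\begin{equation}\label{boot}
|X-a|_R+\|(u_0,f_0)\|_{C_*^{2R}}+\|G_\eps\|_{C_*^{2R}}\le\mathcal M .
\end{equation}
The integer $R\ge12$ will be fixed in Section \ref{S2.4}. We always take $T\le T_1$, where $T_1$ depends only on $\mathcal U$ and $\mathcal M$ and will be decreased finitely many times. In particular $|\nabla_aX-I|\le\frac14$, so the Eulerian quantities of Section \ref{S2.1} are defined.

We first choose $\mathcal U$ in Theorem \ref{T2}. By (H), the set $\Sigma$ where $\bar f_0$ has rank less than $n$ is a compact subset of $\{y>0\}$. For $k\in\R^n$ consider the symmetric matrix
$$A(k)=\sum_{l=1}^nk_lA_l=\begin{pmatrix}k\cdot u&-k\cdot f\\-(k\cdot f)^T&(k\cdot u)I_d\end{pmatrix}.$$
The least eigenvalue of $\p_yA(k)$ is $k\cdot\p_yu-|k\cdot\p_yf|$.

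Fix a point of $\Sigma$. By (S), the linear form $e\mapsto e\cdot\p_y\bar u_0$ is injective on $\{e:e\cdot\bar f_0=0\}$, so this space is a line. We choose a unit vector $e$ on it such that $\p_yA(e)\ge2c_0>0$ at the point. The columns of $\bar f_0$ span $e^\perp$ there. Write $k'=k-(e\cdot k)e$, and let $\nabla'$ be the corresponding part of $\nabla_x$. Choose $\kappa\in(0,1)$ with $\kappa\sum_l|\p_yA_l|\le c_0/12$ at the point. By continuity, on a small ball $O$ around it,
\begin{equation}\label{geo}
\p_yA(e)\ge c_0,\qquad \kappa\sum_l|\p_yA_l|\le\frac{c_0}6,\qquad |\nabla'\phi|\le\frac\kappa4|\nabla_x\phi|+C\big(|Z\phi|+|\p_y\phi|\big),
\end{equation}
with room to spare. Here $Z\phi=(Z_j\phi)_j$. Finitely many half balls $\frac12O$ cover $\Sigma$. For some $\sigma_0>0$ we then have, again with room to spare,
\begin{equation}\label{out}
|k\cdot f|\ge\sigma_0|k|\qquad\text{outside the half balls.}
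\end{equation}

We take for $\mathcal U$ a bounded neighborhood so small that \eqref{geo} and \eqref{out} hold at $t=0$ for all its elements. We regard the balls as sets in the variables $(a,b)$, so they move with the fluid. By \eqref{boot}, both properties persist for $t\le T_1$. In Theorem \ref{T1} there are no balls, and \eqref{out} holds everywhere. In Theorem \ref{T2} we also put $B_0=1+2n\sup_{\mathcal U}\|\nabla u_0\|_{L^\infty}$.

Let $\p=((1+b)^{-1}\nabla_a,\p_b)$. The letter $c$ will denote matrix-valued coefficients. We study vector-valued functions $\Xi$ that vanish on the wall and solve
\begin{equation}\label{lin}
\mathcal P\Xi:=D^2\Xi-\sum_jZ_j^2\Xi-(N^2+\eps\Delta')D\Xi-N(B\,\p\Xi)=\mathcal R\Xi+G,
\end{equation}
where
$$\mathcal R\Xi=N(cD\Xi+c\Xi)+cND\Xi+\eps cV'D\Xi+cD\Xi+cZ\Xi+c\,\p\Xi+c\Xi .$$
We assume that the coefficient $B$ satisfies
\begin{equation}\label{B}
|B\,\p\phi|\le B_0|\nabla_{x,y}\phi|\qquad\text{on the balls $O$, for every }\phi .
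\end{equation}
For $\varrho\ge1$ put
$$\|\phi\|_\varrho^2=\int_\Omega|\phi|^2\frac{\varrho}{(\varrho+b)^2}\,da\,db,\qquad \mathcal I=\|(\Xi,D\Xi)|_{t=0}\|_{C_*^R}+|G|_R .$$

\begin{proposition}\label{P}
There is an integer $R$, depending only on $d$ and $\mathcal U$, such that under \eqref{boot} and \eqref{B} every solution of \eqref{lin} with $|\Xi|_R+|\p_b\Xi|_R<\infty$ satisfies
$$\|(\Xi,D\Xi,Z\Xi,N\Xi)(t)\|_\varrho\le C\,\mathcal I,\qquad 0\le t\le T\le T_1,\quad \varrho\ge1 .$$
The constant $C$ depends on $\mathcal U$, $\mathcal M$, $|B|_R$, $|c|_R$ and the number of components of $\Xi$, but not on $\eps$. The time $T_1$ depends only on $\mathcal U$ and $\mathcal M$. In the case of Theorem \ref{T1}, $R$ depends only on $d$.
\end{proposition}

\subsection{Estimates near the degenerate set}\label{S2.4}
Fix one of the balls $O$, with its $e$, $c_0$ and $\kappa$. We work in the Eulerian variables, regarded as variables in $\R^d$. We cut off all coefficients outside a neighborhood of $O$. In this subsection $\|\cdot\|$ is the norm of $L^2(\R^d)$, and a function of the frequency $\zeta=(k,\eta)$ is identified with its Fourier multiplier. Set
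$$\Lambda=(400+|\zeta|^2)^{1/2},\quad \ell=\log\Lambda,\quad \mu=(\eta^2+\Lambda^{2/3})^{1/2},\quad h=\frac\Lambda\mu,\quad \theta=\frac{e\cdot k}{\Lambda}\operatorname{arsinh}\frac{\eta}{\Lambda^{1/3}} .$$
Then $|\theta|\le\ell$ and $\frac12\le h\le\Lambda^{2/3}$. Considering separately $|\eta|\ge\Lambda^{1/3}$ and $|\eta|\le\Lambda^{1/3}$, we also see that
\begin{equation}\label{mu}
\mu^2\le3(\eta^2+h).
\end{equation}

Fix an integer $K\ge\max\{1/\kappa,\,12(B_0+1)^2/c_0\}$. Let $\varphi\in[0,1]$ be a smooth function of $|k'|/\Lambda$, equal to $1$ for $|k'|\le\kappa\Lambda/2$ and to $0$ for $|k'|\ge\kappa\Lambda$. For $s\in\frac13\mathbb Z\cap[0,2K+4]$ define
$$w_s=\Lambda^{s\varphi-K-3-\Gamma t}\,\ee^{K\theta},\qquad 0\le t\le T_1\le1/\Gamma,$$
where $\Gamma$ will be chosen in Lemma \ref{Ltr}. We have $w_s\le\Lambda^{2K+1}$, and
\begin{equation}\label{w}
w_s\le\Lambda^{-3}\ \text{ where }s\varphi=0,\qquad w_{2K+4}\ge1\ \text{ where }\varphi=1,\qquad \Lambda^{-1/3}w_s\le w_{s-1/3}.
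\end{equation}
Direct differentiation gives, with constants independent of $\Gamma$,
\begin{equation}\label{dw}
\nabla_k\log w_s=O\Big(\frac\ell\Lambda\Big),\qquad \p_\eta\log w_s=K\frac{e\cdot k}{\Lambda\mu}+O\Big(\frac\ell\Lambda\Big),\qquad |\nabla^2w_s|\lesssim w_s\Big(\frac1{\mu^2}+\frac{\ell^2}{\Lambda^2}\Big).
\end{equation}

Call $\rho(\zeta)>0$ a \emph{weight} if $|\nabla\log\rho|\lesssim\Lambda^{-1/3}$ and $|\log\rho|\lesssim\ell$. The functions $\Lambda,\ell,\mu,w_s$ are weights, and so are sums, products and powers of weights.

\begin{lemma}\label{Lcal}
Let $\rho,\rho_1,\rho_2$ be weights, and let $c$ be a compactly supported function. Then
$$\|\rho c\phi\|\lesssim\|\rho\phi\|,\qquad \|\rho_1[\rho,c]\phi\|\lesssim\|\Lambda^{-1/3}\rho_1\rho\phi\| .$$
If $|\nabla^2\rho|\lesssim\rho_2$, then $E=[\rho,c]+\ii\nabla c\cdot\nabla_\zeta\rho$ satisfies $\|\rho_1E\phi\|\lesssim\|\rho_1\rho_2\phi\|$. The constants involve finitely many derivatives of $c$, whose number depends only on the weights.
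\end{lemma}

\begin{proof}
If $|\zeta-\zeta'|\le\frac12\Lambda(\zeta')^{1/3}$, then $\rho(\zeta)\approx\rho(\zeta')$. Otherwise $\Lambda(\zeta)+\Lambda(\zeta')\lesssim\langle\zeta-\zeta'\rangle^3$. In both cases $\rho(\zeta)\lesssim\langle\zeta-\zeta'\rangle^{L}\rho(\zeta')$ for some $L$. In Fourier variables, the kernels of $\rho c$, $[\rho,c]$ and $E$ are $\hat c(\zeta-\zeta')$ times the Taylor remainders of $\rho$ at $\zeta'$ of orders $0$, $1$ and $2$. Young's inequality gives the three bounds.
\end{proof}

Only finitely many families of weights occur below, and they are determined by $K$ and $\kappa$. We fix $R\ge2K+12$, for all the balls, so large that \eqref{boot}, $|B|_R$ and $|c|_R$ control all the derivatives that Lemma \ref{Lcal} requires.

Let $\chi_O\in C_c^\infty(O)$ take values in $[0,1]$ and equal $1$ on $\frac34O$. If $\phi$ is supported in $\frac34O$, then $(1-\chi_O)\rho\phi=[\rho,\chi_O]\phi$. Hence
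\begin{equation}\label{frz}
\|(1-\chi_O)\rho\phi\|\lesssim\|\Lambda^{-1/3}\rho\phi\|,\qquad \|\rho c\phi\|\le\sup_O|c|\,\|\rho\phi\|+C\|\Lambda^{-1/3}\rho\phi\| .
\end{equation}

Let $\mathcal H$ denote either the operator $D$ or the symmetric hyperbolic operator
\begin{equation}\label{Hop}
(p,q_1,\dots,q_d)\longmapsto\Big(Dp-\sum_jZ_jq_j,\ Dq_1-Z_1p,\ \dots,\ Dq_d-Z_dp\Big).
\end{equation}
In both cases $\mathcal H=\p_t+\sum_{l\le n}A_l\p_{x_l}+A_d\p_y$, and the coefficients satisfy the first two inequalities in \eqref{geo}.

\begin{lemma}\label{Ltr}
One can choose $\Gamma$, depending only on $\mathcal U$ and $\mathcal M$, so that the following holds. For $\rho=w_s$ or $\rho=(\Lambda\mu)^{1/2}w_s$, and for $\phi$ supported in $\frac34O$,
$$\langle\rho\mathcal H\phi,\rho\phi\rangle\ge\frac12\frac d{dt}\|\rho\phi\|^2+\frac{c_0K}4\|h^{1/2}\rho\phi\|^2-C\|\rho\phi\|^2-C\|\phi\|_{H^{-2}}^2 .$$
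\end{lemma}

\begin{proof}
Both weights are even and satisfy the last bound in \eqref{dw}. Moreover $h^{-1/2}\Lambda(\mu^{-2}+\ell^2\Lambda^{-2})\lesssim1$. Lemma \ref{Lcal} therefore gives
$$\rho\mathcal H\phi=\mathcal H\rho\phi+\Gamma\ell\rho\phi+\sum_{i,l=1}^d(\p_iA_l)\,(\zeta_l\p_{\zeta_i}\log\rho)\,\rho\phi+E,\qquad \|h^{-1/2}E\|\lesssim\|\rho\phi\| .$$
By symmetry, the first term contributes $\frac12\frac d{dt}\|\rho\phi\|^2+O(\|\rho\phi\|^2)$.

By \eqref{dw}, all the symbols $\zeta_l\p_{\zeta_i}\log\rho$ are $O(\ell)$, except the components of $k\,\p_\eta\log\rho$. For these we use
$$\frac{(e\cdot k)\,k}{\Lambda\mu}=h\Big(e-\frac{|k'|^2}{\Lambda^2}e+\frac{(e\cdot k)\,k'}{\Lambda^2}\Big)+O(1).$$
The factor $(\Lambda\mu)^{1/2}$, when present, adds $\frac12k\eta\mu^{-2}+O(1)$, and $|k\eta\mu^{-2}|\le h$. Since $K\kappa\ge1$, we obtain
$$k\,\p_\eta\log\rho=Kh(e+\varsigma)+O(\ell),\qquad |\varsigma|\le3,\qquad |\varsigma|\le3\kappa\ \text{ where }|k'|\le\kappa\Lambda .$$
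By Lemma \ref{Lcal} with the weight $\ell^{-1/2}$, all the $O(\ell)$ terms contribute at most $C_1\|\ell^{1/2}\rho\phi\|^2$. The constant $C_1$ does not depend on $\Gamma$, and we take $\Gamma=C_1$.

Put $\Phi=h^{1/2}\rho\phi$, so that $\|\Lambda^{-1/3}\Phi\|\le\|\rho\phi\|$. Commuting $h^{-1/2}$ with $\p_yA_l$, we can write the remaining contribution as
$$K\langle\p_yA(e)\Phi,\Phi\rangle+K\sum_{l\le n}\langle\varsigma_l\Phi,\p_yA_l\Phi\rangle+O(\|\Phi\|\,\|\rho\phi\|).$$
Where $|k'|\ge\kappa\Lambda$, \eqref{w} gives $h^{1/2}\rho\le\Lambda^{-2}$. Hence $\|\varsigma_l\Phi\|\le3\kappa\|\Phi\|+3\|\phi\|_{H^{-2}}$. By \eqref{frz}, $\|\Phi-\chi_O\Phi\|\lesssim\|\rho\phi\|$, so we may apply \eqref{geo}. The contribution is at least
$$K\Big(c_0-\frac{c_0}2\Big)\|\Phi\|^2-C\|\Phi\|\big(\|\rho\phi\|+\|\phi\|_{H^{-2}}\big)-C\|\rho\phi\|^2 .$$
Young's inequality finishes the proof.
\end{proof}

Define
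$$\mathcal Q_s(\xi)=\int_0^t\Big(\|\mu w_sD\xi\|^2+\eps\|\Lambda w_sD\xi\|^2+\|\Lambda w_s\xi\|^2\Big)dt' .$$

\begin{lemma}\label{Lin}
If $\xi$ is supported in $\frac34O$, then
$$\mathcal Q_s(\xi)\lesssim\|(\xi,D\xi)|_{t=0}\|_{H^{2K+2}}^2+\int_0^t\Big(\|\mu^{-1}w_s\mathcal P\xi\|^2+\|(\xi,D\xi)\|^2\Big)dt' .$$
\end{lemma}

\begin{proof}
Write $w=w_s$, $p=D\xi$ and $\phi=(p,Z\xi)$. Since $[D,Z_j]=0$, the operator \eqref{Hop} maps $\phi$ to
$$\big(\mathcal P\xi+(\p_y^2+\eps\Delta')p+\p_y(B\,\p\xi),\ 0,\dots,0\big).$$
Apply Lemma \ref{Ltr} to $\phi$ with $\rho=w$. Apply it also to $D\xi=p$ with $\rho=(\Lambda\mu)^{1/2}w$, for which $h^{1/2}\rho=\Lambda w$. The operator $\p_y^2$ commutes with $w$. The operator $\Delta'$ is elliptic on $O$, so Lemma \ref{Lcal} and \eqref{frz} give, for some $c_1>0$,
$$-\langle w\Delta'p,wp\rangle\ge2c_1\|\Lambda wp\|^2-C\|\Lambda wp\|\,\|\Lambda^{2/3}wp\|\ge c_1\|\Lambda wp\|^2-C\|wp\|^2 .$$
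With $\mathcal E=\|w\phi\|^2+\|(\Lambda\mu)^{1/2}w\xi\|^2$, we obtain
\begin{align*}
\frac12\mathcal E'&+\|\eta wp\|^2+\frac{c_0K}4\big(\|h^{1/2}wp\|^2+\|\Lambda w\xi\|^2\big)+c_1\eps\|\Lambda wp\|^2\\
&\le\big(\|\mu^{-1}w\mathcal P\xi\|+\|wB\,\p\xi\|+\|\Lambda w\xi\|\big)\|\mu wp\|+C\mathcal E+C\|(\xi,p)\|^2 .
\end{align*}
By \eqref{mu} and the choice of $K$, the second and third terms on the left add up to at least
$$\tfrac13\|\mu wp\|^2+3(B_0+1)^2\|\Lambda w\xi\|^2 .$$
By \eqref{B}, \eqref{frz} and $\Lambda\mu\ge\Lambda^{4/3}$, we have $\|wB\,\p\xi\|\le B_0\|\Lambda w\xi\|+C\mathcal E^{1/2}$. Finally,
$$(B_0+1)\|\Lambda w\xi\|\,\|\mu wp\|\le\tfrac16\|\mu wp\|^2+\tfrac32(B_0+1)^2\|\Lambda w\xi\|^2 .$$
Gronwall's inequality gives the result.
\end{proof}

\begin{lemma}\label{Lball}
Under the assumptions of Proposition \ref{P},
$$\int_0^t\|\nabla\Xi\|_{L^2(\frac12O)}^2\,dt'\lesssim\mathcal I^2+\int_0^t\|(\Xi,D\Xi,Z\Xi,N\Xi)\|_{L^2(O)}^2\,dt' .$$
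\end{lemma}

\begin{proof}
Let $\chi,\chi'\in C_c^\infty(\frac34O)$ be functions of $(a,b)$, with $\chi'=1$ near the support of $\chi$. They commute with $D$. Therefore $[\mathcal P,\chi]\Xi+\chi\mathcal R\Xi$ is a sum of terms
$$c\,\p_yD\Xi',\qquad \eps c\nabla D\Xi',\qquad cD\Xi',\qquad c\nabla\Xi',\qquad c\,\Xi',\qquad\text{where }\Xi'=\chi'\Xi .$$
By \eqref{w}, $\mu^{-1}w_s\le w_{s-1/3}$. So Lemmas \ref{Lcal} and \ref{Lin} give
$$\mathcal Q_s(\chi\Xi)\lesssim\mathcal Q_{s-1/3}(\chi'\Xi)+\mathcal J,\qquad \mathcal J=\mathcal I^2+\int_0^t\|(\Xi,D\Xi)\|_{L^2(O)}^2\,dt' .$$
Since $w_0\le\Lambda^{-3}$, we also have $\mathcal Q_0(\chi'\Xi)\lesssim\mathcal J$. We iterate $6K+12$ times with nested cut-offs. This gives $\mathcal Q_{2K+4}(\phi)\lesssim\mathcal J$ for $\phi=\chi\Xi$, where $\chi=1$ on $\frac12O$.

At each frequency, either $w_{2K+4}\ge1$ or $|k'|\ge\kappa\Lambda/2$. Using the last inequality in \eqref{geo}, we get
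$$\|\nabla_x\phi\|\le\|\Lambda w_{2K+4}\phi\|+\frac2\kappa\|\nabla'\phi\|\le\|\Lambda w_{2K+4}\phi\|+\frac12\|\nabla_x\phi\|+C\|(Z\phi,\p_y\phi)\| .$$
We absorb the middle term, square, and integrate in time.
\end{proof}

\subsection{$L^2$ estimates}\label{S2.5}
\begin{proof}[Proof of Proposition \ref{P}]
Let $E=\|(\Xi,D\Xi,Z\Xi,N\Xi)\|_\varrho^2$. We take the weighted inner product of \eqref{lin} with $D\Xi$. The fields $N$ and $Z_j$ are divergence free, and the fields $V'$ have bounded divergence. Applied to the logarithm of the weight, all of them give functions bounded uniformly in $\varrho$. There is no boundary term, since $D\Xi=0$ on the wall. We integrate by parts once in each term of the form $Z_j^2\Xi$, $N(\cdots)$ or $\Delta'D\Xi$.

By Lemma \ref{Lnor}, $\p_bX$ and $\p_bDX$ are $O((1+b)^{-1})$. Hence $DN\Xi=ND\Xi+c\,\p\Xi$ with bounded $c$. Young's inequality now gives
$$E'+\|ND\Xi\|_\varrho^2+\eps\|V'D\Xi\|_\varrho^2\le C\big(E+\|\p\Xi\|_\varrho^2+\mathcal I^2\big).$$

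Outside the half balls, \eqref{NZ} and \eqref{out} give $|\nabla_a\Xi|\lesssim|Z\Xi|+(1+b)|N\Xi|$. Since $\p_b=J^{-1}N+W\cdot\nabla_a$ and $W=O((1+b)^{-1})$, it follows that
$$|\p\Xi|\lesssim|Z\Xi|+|N\Xi|\qquad\text{outside the half balls.}$$
On the balls the weight is comparable to $1/\varrho$, and we use Lemma \ref{Lball}. Altogether $E(t)\le C\mathcal I^2+C\int_0^tE$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Tangential estimates}\label{S2.6}
We now show that the derivatives of a solution, and the difference of two solutions, satisfy systems of the form \eqref{lin}.

\begin{lemma}\label{Ltan}
There is an integer $R_1\ge R$, depending only on $R$ and $d$, such that the following holds for every $m\ge0$.

{\rm(i)} The vector $\Xi=(\Xi_\alpha)_{|\alpha|\le m}$, with $\Xi_\alpha=V^\alpha(X-a)$, solves \eqref{lin} with
\begin{equation}\label{Bdef}
B\,\p\Xi_\alpha=(\div_x\Xi_\alpha)\,\p_yu-(\p_y\Xi_\alpha\cdot\nabla_x)u .
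\end{equation}
The norms $|B|_R$, $|c|_R$ and $|G|_R$ are bounded in terms of $|X-a|_{[m/2]+R_1}$ and of finitely many norms of the data and of $G_\eps$.

{\rm(ii)} Let $X$ and $X'$ solve \eqref{lag} with data $(u_0,f_0)$ and $(u_0',f_0')$. Then $\Xi_\alpha=V^\alpha(X'-X)$, $|\alpha|\le m$, solves \eqref{lin} with $\eps=0$. The coefficients are bounded in terms of finitely many $C_*$ norms of $X-a$, $X'-a$ and the data, and $|G|_R\lesssim\|f_0'-f_0\|_{C_*^{m+R_1}}$. The coefficient $B$ is given by \eqref{Bdef} when $X'=X$, and it depends continuously on $\nabla X'$ and $\nabla DX'$.
\end{lemma}

\begin{proof}
Each monomial in a bracket $\{\phi_1,\dots,\phi_d\}$ contains exactly one $\p_b$. Regard one entry $\phi$ as the unknown. Suppose that the derivatives $\nabla_a$ and $(1+b)\p_b$ of the other entries are bounded. Then we have two rules.
\begin{itemize}
\item[(a)] The bracket has the form $c\,\p\phi$.
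\item[(b)] If one of the other entries is constant on the wall, the bracket also has the form $cV'\phi$. Indeed, the tangential gradient of that entry is divisible by $b$, at the cost of one normal derivative.
\end{itemize}
Rule (b) applies to the entries $V^\beta X^i$ with $\beta\ne0$, and to all the entries $V^\delta DX$. In particular, $[V',N]=cV'+cN$. We also have $[V',\p]=c\,\p$.

(i) For $\alpha=0$, all the terms other than $\mathcal P\Xi_0$ are placed in $G$. Let $\alpha\ne0$. We apply to \eqref{reg} the operator $\tilde V^\alpha$ obtained from $V^\alpha$ by replacing $b\p_b$ with $b\p_b+2$. Since $[b\p_b,\p_b]=-\p_b$, this operator obeys Leibniz's rule on double brackets. Thus $\tilde V^\alpha N^2DX$ is a multinomial sum of the terms
$$\big\{V^{\beta_1}X^1,\dots,V^{\beta_n}X^n,\{V^{\gamma_1}X^1,\dots,V^{\gamma_n}X^n,V^\delta DX\}\big\},\qquad \sum\beta_i+\sum\gamma_i+\delta=\alpha .$$
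In each term we take as the unknown an entry with the longest multi-index. Up to an additive constant, it is a component of $\Xi$ or of $D\Xi$. The other multi-indices have length at most $m/2$. There are three cases.

\emph{The unknown is $V^{\beta_i}X^i$.} By (a), the term is $c\,\p\Xi$.

\emph{The unknown is $V^{\gamma_i}X^i$.} The terms with $\gamma_i=\alpha$ add up to $N(B\,\p\Xi_\alpha)$. To see this, note that brackets may be computed in the variables $(x,y)$, where
\begin{equation}\label{dN}
\sum_i\{x_1,\dots,\xi^i,\dots,x_n,\phi\}=(\div_x\xi)\,\p_y\phi-\p_y\xi\cdot\nabla_x\phi .
\end{equation}
Otherwise $|\gamma_i|\le m-1$. If all the $\beta_l$ vanish, the outer bracket is $N$, and (b) gives $N(cV'\Xi_{\gamma_i})=N(c\Xi)$. If not, the outer bracket is $cV'$ by (b), and (a) gives $cV'(c\,\p\Xi_{\gamma_i})=c\,\p\Xi$.

\emph{The unknown is $V^\delta DX=D\Xi_\delta$.} Each of the two brackets is either $N$ or $cV'$, and each occurrence of $cV'$ lowers $|\delta|$ by at least one. The four possibilities give
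$$N^2D\Xi_\alpha,\qquad N(cD\Xi),\qquad cND\Xi+cD\Xi,\qquad cD\Xi .$$

We turn to the other terms of \eqref{reg}. The operator $\tilde V^\alpha-V^\alpha$ has order less than $|\alpha|$, and $D$ is one of the fields $V$. Hence
$$\tilde V^\alpha D^2X=D^2\Xi_\alpha+cD\Xi,\qquad \eps\tilde V^\alpha\Delta'DX=\eps\Delta'D\Xi_\alpha+\eps cV'D\Xi .$$
Since $Z_j$ is a conormal field whose coefficients are given by the data,
$$\tilde V^\alpha Z_j^2X=Z_j^2\Xi_\alpha+cZ_j\Xi+c\Xi+c .$$
The chain rule gives $\tilde V^\alpha\nabla P(t,X)=c\Xi+c$, where we again single out the factor with the most derivatives. In all the coefficients, $X$ appears with at most two normal derivatives and at most $m/2+4$ conormal ones. Lemma \ref{Lnor} gives the stated bound.

(ii) Put $\xi=X'-X$, and let $N'$, $Z_j'$ be the fields attached to $X'$. Then
$$N'^2DX'-N^2DX=(N'-N)N'DX'+N(N'-N)DX'+N^2D\xi,$$
$$(N'-N)\phi=\sum_i\{X'^1,\dots,X'^{i-1},\xi^i,X^{i+1},\dots,X^n,\phi\}.$$
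We apply $\tilde V^\alpha$ and always take the entry containing $\xi$ as the unknown. The three terms then fall under the three cases above. The source is $G=\tilde V^\alpha\sum_j(Z_j'^2-Z_j^2)X'$.
\end{proof}

For the vectors $\Xi$ of Lemma \ref{Ltan} and $m\ge d$, Proposition \ref{P} yields
\begin{equation}\label{sup}
|\Xi_0|_{m-d}\le C\,\mathcal I .
\end{equation}
For $b\ge1$, this follows by taking $\varrho=b$ and using the Sobolev embedding in the variables $(a,\log b)$. For $b\le1$, the identity $\p_b=J^{-1}N+W\cdot\nabla_a$ bounds $\p_b\Xi_\alpha$ in $L^2$ for $|\alpha|\le m-1$. We then integrate from the wall and use the Sobolev embedding on $\T^n$.

\subsection{Uniform bounds}\label{S2.7}
Fix $m_1$ such that $m-d>[m/2]+R_1$ for all $m\ge m_1$, and put $r=[m_1/2]+R_1$. Let $\mathcal M_0$ be the maximum of $|V^\alpha(X^{app}-a)|$ at $t=0$, over $|\alpha|\le r$. It is bounded by a norm of the data of fixed order. We take $\eps$ so small that the norms of $G_\eps$ occurring below are at most $1$.

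Let $X$ be the solution given by Lemma \ref{Lloc}. As long as $|X-a|_r\le\mathcal M_0+1$, the bound \eqref{boot} holds with $\mathcal M$ depending only on the data. By \eqref{Bdef} and the definition of $B_0$, condition \eqref{B} holds for $t\le T_1$, with $B_0-\frac12$ in place of $B_0$. Lemma \ref{Ltan} with $m=m_1$ and \eqref{sup} then give
$$|X-a|_{r+1}\le C_2,\qquad\text{and hence}\qquad |X-a|_r\le\mathcal M_0+C_2t,$$
with $C_2$ independent of $\eps$. By continuity and Lemma \ref{Lloc}, the solution exists and satisfies these bounds up to the time $T=\min\{T_1,1/(2C_2)\}$.

For larger $m$, the same argument bounds $|X-a|_{m-d}$ in terms of $|X-a|_{[m/2]+R_1}$. It does so on the same interval, because $T_1$ does not depend on the system \eqref{lin}. By induction and Lemma \ref{Lnor}, every norm $\|X-a\|_{C_*^m}$ on $[0,T]$ stays bounded as $\eps\to0$. Moreover, the bound depends only on a norm of the data of finite order.

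\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
\emph{Existence.} By the Arzel\`a--Ascoli theorem, a subsequence converges as $\eps\to0$ to a solution of \eqref{lag} with the same bounds. By Section \ref{S2.1}, it gives a solution of \eqref{sys} once we have checked the far field.

Let $X^\infty(t,a)$ be the flow of $U$, and put $Z_j^\infty=F_j(0,a)\cdot\nabla_a$. By \eqref{ber},
$$Z_j^\infty X^\infty=F_j(t,X^\infty),\qquad D^2X^\infty-\sum_j(Z_j^\infty)^2X^\infty+\nabla P(t,X^\infty)=0 .$$
So $\xi=X-X^\infty$ satisfies
$$D^2\xi-\sum_jZ_j^2\xi+c\xi=N^2DX+\sum_j\big(Z_j^2-(Z_j^\infty)^2\big)X^\infty .$$
The conormal derivatives of the right side lie in $L^\infty_tL^2(\Omega)$. Indeed, the first term is $O((1+b)^{-2})$, and the second is linear in $f_0-F(0)$ and its conormal derivatives. The initial values of $V^\alpha\xi$ also lie in $L^2$.

We apply the wave energy estimate to $(V^\alpha\xi,DV^\alpha\xi,ZV^\alpha\xi)$ in the norm $\|\cdot\|_\varrho$. It needs no boundary condition, because $Z_j$ is tangent to the wall. Multiplying by $\varrho$ and letting $\varrho\to\infty$, we find $V^\alpha\xi\in L^\infty_tL^2(\Omega)$. Now
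\begin{align*}
u-U(t,X)&=D\xi+U(t,X^\infty)-U(t,X),\\
f_j-F_j(t,X)&=Z_j\xi+(f_{j,0}-F_j(0))\cdot\nabla_aX^\infty+F_j(t,X^\infty)-F_j(t,X).
\end{align*}
Near the wall all derivatives are bounded. Hence the solution is of class $m$.

\emph{Uniqueness.} Let $X'$ be the tangential flow of another solution of class $m_0$ with the same data. We choose $m_0$ so large that Proposition \ref{P} applies to $\Xi=X'-X$. Suppose $X'=X$ on $[0,t_0]$, with $0\le t_0<T$. By continuity, \eqref{B} holds on a slightly longer interval. There $\mathcal I=0$, so $X'=X$. Hence the flows agree on $[0,T]$. Since $X$ determines $Y$, the solutions agree.

\emph{Dependence on the data.} Consider two of the solutions constructed above. After decreasing $T_1$, condition \eqref{B} holds for the system in Lemma \ref{Ltan}(ii). The initial values of $\Xi$ and $D\Xi$ are computed from \eqref{lag}, and they depend in a Lipschitz way on the data. So \eqref{sup} bounds each norm $|X'-X|_{m'}$ by a norm of finite order of the difference of the data. Returning to Eulerian variables gives \eqref{lip}. \qed

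\section{Ill-Posedness}\label{S3}

\subsection{Instability mechanism}\label{S3.1}
Let $(u,f)$ be as in Theorem \ref{T3}. By \eqref{dN}, the linearization of \eqref{lag} at fixed $f_0$, written in Eulerian variables, is
$$\mathcal L\xi=D^2\xi-\sum_jZ_j^2\xi-\p_y^2D\xi-\p_y\big((\div_x\xi)\p_yu\big)+c\,\p_y^2\xi+c\nabla\xi+c\xi,$$
with smooth real coefficients. Its formal adjoint is
$$\mathcal L^*\psi=D^2\psi-\sum_jZ_j^2\psi+D\p_y^2\psi-\nabla_x(\p_yu\cdot\p_y\psi)+c\,\p_y^2\psi+c\nabla\psi+c\psi .$$
We shall detect growth for $\mathcal L$ by means of rapidly decaying solutions of $\mathcal L^*$. At the point $(x_0,y_0)$ put
$$\bar\omega=\p_yu_0,\qquad \omega_0=e\cdot\bar\omega\ne0,\qquad \beta_j=e\cdot\p_yf_{j,0},\qquad \beta^2=\sum_j\beta_j^2,\qquad \gamma=\beta^2-\omega_0^2>0 .$$

Let $(x(t),y(t))$ be the particle path issued from $(x_0,y_0)$. For small $\nu>0$ set
$$t=\nu^4\tau,\qquad x=x(t)+\nu^3x',\qquad y=y(t)+\nu^2z,\qquad \psi=\ee^{\ii\nu^{-6}e\cdot(x-x(t))}\,\Psi(\tau,x',z).$$
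We expand the coefficients by Taylor's formula and use $e\cdot f_0(x_0,y_0)=0$. Acting on $\Psi$,
$$\nu^4D=\p_\tau+\ii\omega_0z+O(\nu),\quad \nu^4Z_j=\ii\beta_jz+O(\nu),\quad \nu^2\p_y=\p_z,\quad \nu^6\nabla_x=\ii e+\nu^3\nabla_{x'} .$$
Hence, for every $L$,
\begin{equation}\label{exp}
\nu^8\mathcal L^*=\sum_{i<L}\nu^i\mathcal L_i+\nu^L\mathcal L_L^\nu .
\end{equation}
The differential operators $\mathcal L_i$ have polynomial coefficients in $(\tau,x',z)$. The coefficients of $\mathcal L^\nu_L$ are bounded by a polynomial, uniformly in $\nu$, in a fixed neighborhood of the path. The leading operator is
$$\mathcal L_0\Psi=\big[(\p_\tau+\ii\omega_0z)^2+\beta^2z^2+(\p_\tau+\ii\omega_0z)\p_z^2\big]\Psi-\ii e\,(\bar\omega\cdot\p_z\Psi).$$

This operator is diagonal in the decomposition $\mathbb C^n=\{\bar\omega\cdot\Psi=0\}\oplus\mathbb Ce$. We replace $\p_\tau$ by $-\lambda$ and take the Fourier transform in $z$, so that $z$ becomes $\ii\p_\eta$ and $\p_z$ becomes $\ii\eta$. On the first summand ($r=1$) and on the second ($r=2$), $\mathcal L_0$ acts as
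$$Q_r(\lambda)=-\gamma\p_\eta^2+\omega_0(2\lambda+\eta^2)\p_\eta+\lambda^2+\lambda\eta^2+(r+1)\omega_0\eta .$$
With $\Theta=\omega_0(\lambda\eta+\eta^3/6)/\gamma$, we obtain
$$H_r(\lambda):=\ee^{-\Theta}Q_r(\lambda)\ee^{\Theta}=-\gamma\p_\eta^2+\gamma\Theta'^2+\lambda^2+\lambda\eta^2+r\omega_0\eta .$$
For real $\lambda$ this is a Schr\"odinger operator with a confining quartic potential. Its spectrum is discrete, and its lowest eigenvalue is simple, with a positive eigenfunction.

\begin{lemma}\label{Leig}
There is $\lambda>0$ such that the lowest eigenvalue of $H_2(\lambda)$ is $0$. Moreover $H_1(\lambda)\ge\lambda^2$.
\end{lemma}

\begin{proof}
We have
$$H_2(\lambda)=H_2(0)+\frac{\beta^2}\gamma(\lambda^2+\lambda\eta^2),\qquad H_2(0)=-\gamma\p_\eta^2+\frac{\omega_0^2\eta^4}{4\gamma}+2\omega_0\eta .$$
Direct differentiation shows that $\eta\exp(\omega_0\eta^3/6\gamma)$ is annihilated by $H_2(0)$. This function vanishes at $\eta=0$ and decays on the half-line $\omega_0\eta<0$. Its restriction to that half-line, extended by zero, belongs to the form domain and has zero energy. It is not a ground state, since it vanishes on a half-line. So the lowest eigenvalue $E(\lambda)$ of $H_2(\lambda)$ satisfies $E(0)<0$.

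The function $E$ is continuous, and $E(\lambda)\ge E(0)+\beta^2\lambda^2/\gamma$ for $\lambda\ge0$. Hence $E$ has a positive zero. Finally, $\gamma\Theta''=\omega_0\eta$ gives
$$H_1(\lambda)=\gamma(\p_\eta+\Theta')(-\p_\eta+\Theta')+\lambda^2+\lambda\eta^2\ge\lambda^2 .\qedhere$$
\end{proof}

We fix this $\lambda$ and a positive $\varphi_0\in\ker H_2(\lambda)$. At tangential frequency $|k|=\nu^{-6}$, it corresponds to the rate $\lambda\nu^{-4}=\lambda|k|^{2/3}$.

Let $\mathcal G$ be the space of smooth functions $\varphi$ such that $\ee^{|\Theta|}\varphi^{(i)}$ decreases faster than any power of $|\eta|$, for every $i$. The space $\mathcal F=\ee^\Theta\mathcal G$ is contained in the Schwartz class, and it is stable under $\p_\eta$ and under multiplication by $\eta$. We write $\mathcal F[\tau]$ for the polynomials in $\tau$ with coefficients in $\mathcal F$.

\begin{lemma}\label{Lsol}
We have $\ee^\Theta\varphi_0\in\mathcal F$. For $r=1,2$, the operator $Q_r(\lambda-\p_\tau)$ maps $\mathcal F[\tau]$ onto itself.
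\end{lemma}

\begin{proof}
We claim that if $\varphi$ lies in the domain of $H_r$ and $H_r\varphi\in\mathcal G$, then $\varphi\in\mathcal G$. For any $L$, the function $S=|\eta|^{-L}\ee^{-|\Theta|}$ satisfies
$$H_rS=\big(\lambda\eta^2+O(|\eta|)\big)S\ge S\qquad\text{for large }|\eta| .$$
The potential is positive there, and $\varphi\to0$ at infinity. So the maximum principle gives $\varphi=O(S)$. The equation gives the same decay for $\varphi''$. Integrating from infinity gives it for $\varphi'$, and differentiating the equation gives it for the higher derivatives. This proves the claim.

It follows that $\varphi_0\in\mathcal G$ and that $Q_1(\lambda)$ is onto $\mathcal F$. It also follows that $Q_2(\lambda)\mathcal F$ is the kernel in $\mathcal F$ of the functional $\phi\mapsto\int\ee^{-\Theta}\phi\,\varphi_0\,d\eta$. Now
$$Q_r(\lambda-\p_\tau)=Q_r(\lambda)-\dot Q\,\p_\tau+\p_\tau^2,\qquad \dot Q=2\omega_0\p_\eta+2\lambda+\eta^2,$$
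and
$$\int\ee^{-\Theta}\dot Q(\ee^\Theta\varphi_0)\,\varphi_0\,d\eta=\frac{\beta^2}\gamma\int(2\lambda+\eta^2)\varphi_0^2\,d\eta>0 .$$
Therefore, for $r=2$, any monomial $\tau^l\phi$ with $\phi\in\mathcal F$ is the image of a function $c\,\tau^{l+1}\ee^\Theta\varphi_0+\tau^l\phi_1$, up to terms of lower degree in $\tau$. Here $c\in\mathbb C$ and $\phi_1\in\mathcal F$. For $r=1$ the same is true with $c=0$. We conclude by induction on $l$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let $\mathcal A$ be the space of finite sums of functions $\ee^{-\lambda\tau}\tau^l\chi(x')\phi(z)$, where $\chi\in C_c^\infty(\R^n)$ and $\phi$ is $\mathbb C^n$-valued with components satisfying $\hat\phi\in\mathcal F$. Each $\mathcal L_i$ maps $\mathcal A$ into itself. By Lemma \ref{Lsol}, $\mathcal L_0$ maps it onto itself.

Take $\Psi_0=\ee^{-\lambda\tau}\chi(x')\phi_0(z)\,e$, with $\chi\not\equiv0$ and $\hat\phi_0=\ee^\Theta\varphi_0$. Then $\mathcal L_0\Psi_0=0$. We solve successively
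$$\mathcal L_0\Psi_l=-\sum_{i=1}^l\mathcal L_i\Psi_{l-i},\qquad \Psi_l\in\mathcal A,\qquad 1\le l<L .$$
Let $\psi$ be the real part of
$$\chi_0(t,y-y(t))\,\ee^{\ii\nu^{-6}e\cdot(x-x(t))}\sum_{l<L}\nu^l\Psi_l,$$
where $\chi_0$ is a fixed cut-off with small support, equal to $1$ near $(0,0)$. The function $\psi$ is supported in a small ball in $x$, so it is defined on the torus for any direction $e$. Its support lies in a fixed compact subset of $\{0\le t<T,\ y>0\}$.

The errors caused by $\chi_0$ are $O(\nu^\infty)$, because the profiles decay rapidly in $\tau$ and $z$. By \eqref{exp}, for small $\nu$,
\begin{equation}\label{psi}
|\psi|\lesssim1,\qquad |\mathcal L^*\psi|\lesssim\nu^{L-8},\qquad \|\psi(0)\|_{H_*^M}\lesssim\nu^{-6M},\qquad \|\psi(0)\|_{L^2}^2\gtrsim\nu^{3n+2}.
\end{equation}
In the last bound, taking the real part costs only a constant factor, because the phase oscillates rapidly in $x'$.

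Choose an integer $q$ with $(2\vartheta-1)q>12M+3n+2$, and then $L>q+3n+10$. Put $\tilde u_0=\nu^q\psi(0)$. Its $H_*^M$ norm is $O(\nu^{q-6M})$, which tends to zero. Suppose that a smooth solution with data $(u_0+\tilde u_0,f_0)$ satisfies \eqref{hol}, and set $\delta=\nu^{(q-6M)\vartheta}$.

Since $v'-v=-\int_0^y\div_x(u'-u)\,dy'$, the two velocity fields differ by $O(\delta)$ in $C^4$ on compact subsets of $\{y>0\}$. Hence the difference $\xi=X'-X$ of the tangential flows is $O(\delta)$ in $C^3$ near the support of $\psi$. Both flows solve \eqref{lag}, with the same fields $Z_j$. That equation is smooth in the derivatives of $X$ of order at most three, so
$$\mathcal L\xi=O(\delta^2)\ \text{ on the support of }\psi,\qquad \xi|_{t=0}=0,\qquad D\xi|_{t=0}=\tilde u_0 .$$
Integration by parts gives
$$\nu^q\|\psi(0)\|_{L^2}^2=\int_0^T\!\!\int_\Omega\big(\xi\cdot\mathcal L^*\psi-\psi\cdot\mathcal L\xi\big)\,dx\,dy\,dt .$$
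By \eqref{psi} we obtain
$$\nu^{q+3n+2}\lesssim\nu^{L-8}+\nu^{2\vartheta(q-6M)} .$$
Both exponents on the right exceed the one on the left. This is impossible for small $\nu$, and Theorem \ref{T3} follows. \qed

\subsection{Proof of Corollary \ref{C}}
If (S) holds, we apply Theorem \ref{T2} on a small ball of $H_*^{M(m_0)}$. Since $T$ does not depend on $m$, smooth data in this ball give smooth solutions on a common interval. The required estimate is \eqref{lip}.

Suppose that (S) fails at a point $(x_0,y_0)$, for a unit vector $e$. By (H), $y_0>0$. Let $\chi$ be a cut-off supported in $\{y>0\}$ and equal to $1$ near this point. We add a small multiple of $(y-y_0)\chi e$ to one column of $f_0$, chosen so that $|e\cdot\p_yf_0(x_0,y_0)|$ increases strictly. We then add a much smaller multiple of the same function to $u_0$, so that $e\cdot\p_yu_0(x_0,y_0)\ne0$.

The new data satisfy \eqref{uns} and are as close as we wish to $(u_0,f_0)$ in any $H_*^M$. They are admissible, since nothing has changed near the wall. The same is true after adding any $\tilde u_0\in C_c^\infty(\{y>0\})$ to the velocity. If the problem were well posed near $(u_0,f_0)$, these data would contradict Theorem \ref{T3} with $\vartheta=1$. \qed

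\end{document}
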